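# Two staircases and the dimensional crossover for NLS on the square grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Adami, Dovetta, Serra and Tilli on NLS ground states on the square metric grid. The edges of the grid can be partitioned into staircases in two ways, so that two staircases of different kinds share exactly one edge. This gives the one- and two-dimensional estimates in a single line, and it replaces the rearrangement argument at $p=6$. One compactness lemma then covers all existence statements. In a separate section we prove that a ground state exists at the critical mass when $p=4$, the case left open in the original theorem.

## 1. Introduction

Let $\mathcal G=(\mathbb R\times\mathbb Z)\cup(\mathbb Z\times\mathbb R)$ be the metric grid with vertex set $\mathbb Z^2$ and edges of length one. The space $H^1(\mathcal G)$ consists of the continuous functions $u$ that are $H^1$ on each edge and for which
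$$
M(u)=\int_{\mathcal G}|u|^2,\qquad T(u)=\int_{\mathcal G}|u'|^2
$$
are finite. For $2<p\le 6$ and $\mu>0$ put
$$
E(u)=\frac12T(u)-\frac1p\|u\|_p^p,\qquad \mathcal E(\mu)=\inf\{E(u):u\in H^1(\mathcal G),\ M(u)=\mu\}.
$$
A minimizer is called a *ground state of mass $\mu$*. We take all functions real. This loses nothing, since $|u|$ has the same mass as $u$ and no larger energy.

**Theorem A** (Adami, Dovetta, Serra and Tilli [1, Theorems 1.1 and 1.2, Proposition 4.3]).

1. *If $2<p<4$, then for every $\mu>0$ we have $\mathcal E(\mu)<0$, and a ground state exists.*
2. *If $4\le p<6$, there is $\mu_p\in(0,\infty)$ such that $\mathcal E(\mu)=0$ for $\mu\le\mu_p$ and $\mathcal E(\mu)<0$ for $\mu>\mu_p$. Ground states exist for $\mu>\mu_p$ and do not exist for $\mu<\mu_p$. If $p>4$, they also exist for $\mu=\mu_p$.*
3. *If $p=6$, put $\mu_6=\pi\sqrt3/2$. Then $\mathcal E(\mu)=0$ for $\mu\le\mu_6$ and $\mathcal E(\mu)=-\infty$ for $\mu>\mu_6$. There is no ground state of any mass.*

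**Theorem B.** *If $p=4$, there is a ground state of mass $\mu_4$. Hence, for every $p\in[4,6)$, ground states exist if and only if $\mu\ge\mu_p$.*

### Previous work

Versions of Theorem A are known for the cubic grid [2], the honeycomb [3], grids with defects [4, 5], and general doubly periodic graphs [6]. In [4], the underlying Sobolev inequality is shown to be equivalent to an isoperimetric inequality. These papers extend the result to other graphs. For the square grid I know of no proof simpler than the original one.

The case in Theorem B is posed as open in [1], and it is still missing from the October 2026 account in [5]. Dovetta [7, Proposition 2.6] gave a sufficient condition for it: the existence of a function on $\mathcal G$ whose Gagliardo–Nirenberg quotient is at least the best constant of the plane.

### What is new

Section 2 contains the whole proof of Theorem A. It differs from [1] as follows.

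| Step | In [1] | Here |
|---|---|---|
| Inequalities | A Sobolev inequality in $W^{1,1}$, two families of Gagliardo–Nirenberg inequalities, and a third family interpolating between them | The single estimate $\sum_e\max_e u^4\le MT$, obtained by multiplying two one-dimensional bounds |
| Critical mass | Defined through optimal constants | The infimum of the masses of negative-energy functions |
| Existence | A dichotomy lemma, an existence result at negative levels, and a second compactness argument at $\mu_p$ | One lemma |
| $p=6$ | Rearrangement from $\mathcal G$ to $\mathbb R$, the Pólya–Szegő inequality on graphs, and its equality case | The sharp inequality on $\mathbb R$, summed over staircases |

The main new ingredient is the pair of staircase partitions. With them, the classical product argument of Gagliardo [8] and Ladyzhenskaya [9] applies to $\mathcal G$ without correction terms. Horizontal and vertical lines do not allow this, because they meet in points rather than in edges. Two transversal families of paths were also used for the honeycomb in [3].

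The exponential trial function and the concentration on one edge at $p=6$ are taken from [1]. Lemma 2 streamlines the Brezis–Lieb argument [10] used there. For Theorem B, the comparison with the plane follows the idea of [7]. The new ingredient is an explicit function that beats the planar constant. No result of [1]–[7] is assumed.

### The quoted result

Beyond textbook facts, we use only Sz.-Nagy's sharp inequalities [11]. For $w\in H^1(\mathbb R)$,
$$
\|w\|_6^6\le\frac4{\pi^2}\|w\|_2^4\|w'\|_2^2, \tag{N6}
$$
$$
\|w\|_4^4\le\frac1{\sqrt3}\|w\|_2^3\|w'\|_2. \tag{N4}
$$
The nonzero extremals of (N6) are the functions $c\operatorname{sech}^{1/2}(ax+b)$ with $a,c\neq0$. In particular, they have no zeros.

In Theorem A we need only (N6), and only for $p=6$, where [1] uses it too.

## 2. Proof of Theorem A

### 2.1. Staircases

For $j,k\in\mathbb Z$ let
$$
A_j=\mathcal G\cap\{j\le x-y\le j+1\},\qquad B_k=\mathcal G\cap\{k\le x+y\le k+1\}.
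$$
Each of these sets is a doubly infinite staircase, which we identify with $\mathbb R$ by arc length. For example, $A_0$ passes through $\dots,(0,0),(1,0),(1,1),(2,1),\dots$.

Every edge lies in exactly one $A_j$ and exactly one $B_k$. Conversely, $A_j$ and $B_k$ share exactly one edge $e_{jk}$, the one whose midpoint satisfies $x-y=j+\frac12$ and $x+y=k+\frac12$.

**Lemma 1.** *Every $u\in H^1(\mathcal G)$ satisfies $\sum_e\max_e u^4\le M(u)T(u)$, where the sum is over all edges. In particular,*
$$
\|u\|_\infty^4\le M(u)T(u)\qquad\text{and}\qquad\|u\|_4^4\le M(u)T(u). \tag{1}
$$

*Proof.* On $\mathbb R$ we have $w(s)^2=\int_{-\infty}^sww'-\int_s^\infty ww'\le\int_{\mathbb R}|ww'|$. Apply this along both staircases through $e_{jk}$ and multiply:
$$
\sum_{j,k}\max_{e_{jk}}u^4\le\sum_{j,k}\int_{A_j}|uu'|\int_{B_k}|uu'|=\Big(\int_{\mathcal G}|uu'|\Big)^2\le M(u)T(u).\qquad\square
$$

### 2.2. The sign of the energy

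**Spreading.** For $\varepsilon>0$, the function $w=e^{-\varepsilon(|x|+|y|)}$ on $\mathcal G$ satisfies $|w'|=\varepsilon w$ and
$$
\int_{\mathcal G}w^r=\frac4{r\varepsilon}\coth\frac{r\varepsilon}2\sim\frac8{r^2\varepsilon^2}\qquad(\varepsilon\to0).
$$
Its positive multiple of mass $\mu$ therefore has energy $\frac\mu2\varepsilon^2-(c+o(1))\varepsilon^{p-2}$, with $c=c(p,\mu)>0$. So, for every $\mu>0$,
$$
\mathcal E(\mu)\le0,\qquad\text{and}\qquad\mathcal E(\mu)<0\ \text{ if }p<4. \tag{2}
$$

Until Section 2.4 we assume $2<p<6$.

**Functions of negative energy.** Suppose $E(u)<0$, and write $M=M(u)$ and $T=T(u)$. Then $0<T\le\|u\|_p^p$. The first inequality in (1) gives $T\le M\|u\|_\infty^{p-2}\le M(MT)^{(p-2)/4}$, that is,
$$
T^{6-p}\le M^{p+2}. \tag{3}
$$
If $p\ge4$, the second inequality in (1) gives $T\le\|u\|_\infty^{p-4}MT$, that is,
$$
M\|u\|_\infty^{p-4}\ge1. \tag{4}
$$
By (3) and (1), negative-energy functions of bounded mass are bounded in $H^1$ and in $L^\infty$. Since
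$$
E(u)\ge-\tfrac1pM(u)\|u\|_\infty^{p-2}, \tag{5}
$$
it follows that $\mathcal E(\mu)$ is finite.

**The critical mass.** Define
$$
\mu_p=\inf\{M(u):E(u)<0\}. \tag{6}
$$
If $p<4$, then $\mu_p=0$ by (2). If $p\ge4$, then $\mu_p\ge1$. Indeed, a negative-energy function with $M<1$ would have $T<1$ by (3), and so $\|u\|_\infty<1$ by (1), contradicting (4).

For $u\ne0$, the continuous function $t\mapsto E(tu)/t^2$ decreases strictly to $-\infty$ on $(0,\infty)$. Hence $\mu_p<\infty$, and we obtain three facts.

- If $\mu>\mu_p$, a negative-energy function of smaller mass can be multiplied by some $t>1$ to have mass $\mu$. So $\mathcal E(\mu)<0$.
- If $E(u)<0$, then $E(tu)<0$ for some $t<1$, so $M(u)>\mu_p$. With (2), this gives $\mathcal E(\mu)=0$ for $0<\mu\le\mu_p$.
- If $E(u)=0$ and $u\neq0$, then $E(tu)<0$ for all $t>1$, so $M(u)\ge\mu_p$. Thus there is no ground state of mass less than $\mu_p$.

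### 2.3. Existence

**Lemma 2.** *Let $\mu>0$. Suppose that $E(u_n)<0$, $M(u_n)\to\mu$ and $\limsup E(u_n)\le\mathcal E(\mu)$. If $\|u_n\|_\infty\not\to0$, then a ground state of mass $\mu$ exists.*

*Proof.* Put $F(v)=E(v)-\mathcal E(\mu)M(v)/\mu$. If $M(v)=\theta\mu$ with $0<\theta<1$, the strict monotonicity of $E(tv)/t^2$ gives $E(v)>\theta E(v/\sqrt\theta)\ge\theta\mathcal E(\mu)$. Thus
$$
F(v)>0\qquad\text{whenever }0<M(v)<\mu. \tag{7}
$$

After passing to a subsequence and translating by vectors of $\mathbb Z^2$, we may assume that $|u_n|\ge\delta>0$ at some point of $\mathcal G\cap[0,1]^2$. By (3), a further subsequence converges weakly in $H^1$ and locally uniformly to some $u$. Then $u\ne0$, so $0<M(u)\le\mu$.

Let $v_n=u_n-u$. Weak convergence gives $M(u_n)=M(u)+M(v_n)+o(1)$, and likewise for $T$. The same splitting holds for $\|\cdot\|_p^p$. Indeed, for bounded $a,b$,
$$
\big||a+b|^p-|a|^p-|b|^p\big|=p(p-1)\Big|\int_0^a\!\!\int_0^b|s+t|^{p-2}\,dt\,ds\Big|\le C|ab|,
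$$
and $\int|uv_n|\to0$ because $v_n$ is bounded in $L^2$ and tends to zero locally uniformly. Therefore
$$
F(u)+F(v_n)=F(u_n)+o(1)\le o(1).
$$
Since $M(v_n)\to\mu-M(u)<\mu$, (7) gives $F(v_n)\ge0$ for large $n$. Hence $F(u)\le0$. By (7) again, $M(u)=\mu$, and then $F(u)\le0$ says that $E(u)\le\mathcal E(\mu)$. $\square$

If $\mu>\mu_p$, apply Lemma 2 to a minimizing sequence of negative energy. Its sup norms stay away from zero by (5), because $\mathcal E(\mu)<0$.

If $\mu=\mu_p$ and $4<p<6$, then (6) provides $u_n$ with $M(u_n)\to\mu_p$ and $E(u_n)<0=\mathcal E(\mu_p)$. The sup norms stay away from zero by (4), so Lemma 2 applies again.

This proves parts 1 and 2.

### 2.4. The exponent $p=6$

Let $M(u)=\mu>0$. On every staircase $A_j$ on which $u$ is not identically zero, (N6) gives
$$
\int_{A_j}u^6\le\frac4{\pi^2}\Big(\int_{A_j}u^2\Big)^2\int_{A_j}|u'|^2\le\frac{4\mu^2}{\pi^2}\int_{A_j}|u'|^2 .
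$$
One of these inequalities is strict. If $u$ vanishes at a vertex of $A_j$, it is not an extremal of (N6), so the first is strict. Otherwise, by continuity, $u$ has some mass on an edge outside $A_j$, so the second is strict.

Summing over $j$ gives $\|u\|_6^6<4\mu^2T(u)/\pi^2$. With $\mu_6=\pi\sqrt3/2$, this reads
$$
E(u)>\frac12T(u)\Big(1-\frac{\mu^2}{\mu_6^2}\Big).
$$
So for $\mu\le\mu_6$ every function of mass $\mu$ has positive energy. By (2), $\mathcal E(\mu)=0$, and this value is not attained.

For $\mu>\mu_6$, an extremal of (N6) of mass $\mu$ has negative energy on $\mathbb R$. By density, so does some $w\in C_c^\infty(\mathbb R)$ of mass $\mu$. The function $\sqrt\lambda\,w(\lambda\,\cdot)$ has the same mass and $\lambda^2$ times the energy of $w$. For large $\lambda$ its support fits inside one edge of $\mathcal G$. Hence $\mathcal E(\mu)=-\infty$.

This completes the proof of Theorem A. $\blacksquare$

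**Remark.** For $4\le p<6$, let $Q(u)=\|u\|_p^p/\big(M(u)^{(p-2)/2}T(u)\big)$ and $K_p=\sup Q$. We have $Q(tu)=Q(u)$, and $E(u)<0$ exactly when $M(u)^{(p-2)/2}Q(u)>p/2$. So (6) agrees with the formula $\mu_p=(p/(2K_p))^{2/(p-2)}$ of [1]. The critical Gagliardo–Nirenberg inequality $K_p<\infty$ is here a consequence of $\mu_p>0$.

## 3. Proof of Theorem B

Let $p=4$. By (6), choose $u_n$ with $E(u_n)<0$ and $M(u_n)\to\mu_4$. By Lemma 2, it suffices to exclude $\|u_n\|_\infty\to0$. We show that this would force $\mu_4\ge2\pi\sqrt3$, and then exhibit a negative-energy function of smaller mass.

**Step 1: an inequality in the plane.** Put $\kappa=1/(\pi\sqrt3)$. We claim that
$$
\|U\|_4^4\le\kappa\|U\|_2^2\|\nabla U\|_2^2\qquad\text{for all }U\in H^1(\mathbb R^2). \tag{8}
$$
By density we may take $U\in C_c^\infty(\mathbb R^2)$. The function $f(y)=\|U(\cdot,y)\|_2$ is Lipschitz, and $|f'(y)|\le\|U_y(\cdot,y)\|_2$ almost everywhere. Apply (N4) in $x$, then Cauchy–Schwarz in $y$, then (N6) to $f$:
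$$
\|U\|_4^4\le\frac1{\sqrt3}\int f(y)^3\|U_x(\cdot,y)\|_2\,dy\le\frac1{\sqrt3}\|f\|_6^3\|U_x\|_2\le2\kappa\|U\|_2^2\|U_y\|_2\|U_x\|_2 .
$$
Since $2\|U_x\|_2\|U_y\|_2\le\|\nabla U\|_2^2$, this proves (8).

**Step 2: transfer to the grid.** Let $u\in H^1(\mathcal G)$, $M=M(u)$ and $T=T(u)$. Let $U$ be the continuous function on $\mathbb R^2$ that agrees with $u$ on $\mathbb Z^2$ and is bilinear on each unit cell $S$.

At relative height $t\in[0,1]$ in $S$ we have $U_x=(1-t)\delta_0+t\delta_1$, where $\delta_0$ and $\delta_1$ are the increments of $u$ along the bottom and top edges. By convexity, $\int_SU_x^2\le\frac12(\delta_0^2+\delta_1^2)$, and similarly for $U_y$. The squared increment along an edge $e$ is at most $\int_e|u'|^2$, and each edge borders two cells. Hence
$$
\|\nabla U\|_2^2\le T. \tag{9}
$$

Let $\omega_S$ be the oscillation of $u$ on $\partial S$. Since $\partial S$ is a loop of length four,
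$$
\omega_S\le\frac12\int_{\partial S}|u'|\le\Big(\int_{\partial S}|u'|^2\Big)^{1/2},\qquad\text{so}\qquad\sum_S\omega_S^2\le2T.
$$
Define $g(x,y)=u(x,\lfloor y\rfloor)$ and $h(x,y)=u(\lfloor x\rfloor,y)$ on $\mathbb R^2$. Then $\|g\|_r^r+\|h\|_r^r=\|u\|_r^r$. Inside $S$, the values of $g$, $h$ and $U$ lie between the minimum and maximum of $u$ on $\partial S$. So $|g-U|\le\omega_S$ and $|h-U|\le\omega_S$ there. Minkowski's inequality for the pairs $(g,h)$ and $(U,U)$ gives
$$
\Big|\|u\|_r-2^{1/r}\|U\|_r\Big|\le\Big(2\sum_S\omega_S^r\Big)^{1/r}\le2\sqrt T\qquad(r=2,4). \tag{10}
$$
In particular $U\in H^1(\mathbb R^2)$. Combining (8), (9) and (10), we obtain
$$
\|u\|_4\le\Big(\kappa\big(\sqrt M+2\sqrt T\big)^2\,T\Big)^{1/4}+2\sqrt T. \tag{11}
$$

Now suppose that $\|u_n\|_\infty\to0$. Since $E(u_n)<0$,
$$
0<2T(u_n)<\|u_n\|_4^4\le M(u_n)\|u_n\|_\infty^2\to0.
$$
Apply (11) to $u_n$, divide by $T(u_n)^{1/4}$, and let $n\to\infty$. This gives $2\le\kappa\mu_4$, that is,
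$$
\mu_4\ge2\pi\sqrt3>10.8. \tag{12}
$$

**Step 3: a function supported on seven edges.** Fix an edge, parametrized by $t\in[0,1]$, and set $\varphi=1+6t(1-t)$ on it. On each of the six adjacent edges set $\varphi=(1-t)^2$, where $t$ is the distance from the endpoint shared with the fixed edge. Set $\varphi=0$ elsewhere. Then $\varphi\in H^1(\mathcal G)$.

For $k=1,2,3,4$, the integral $\int_0^1\big(6t(1-t)\big)^k\,dt$ equals $1,\ \frac65,\ \frac{54}{35},\ \frac{72}{35}$ respectively. Therefore
$$
M(\varphi)=\Big(1+2+\frac65\Big)+\frac65=\frac{27}5,\qquad T(\varphi)=12+6\cdot\frac43=20,
$$
$$
\|\varphi\|_4^4=\Big(1+4+\frac{36}5+\frac{216}{35}+\frac{72}{35}\Big)+\frac69=\frac{443}{21}.
$$
The function $\sqrt2\,\varphi$ has mass $10.8$ and energy $20-\frac{443}{21}=-\frac{23}{21}<0$. So $\mu_4\le10.8$, contradicting (12). This proves Theorem B. $\blacksquare$

**Remark.** Steps 1 and 3 show that the best constant in $\|u\|_4^4\le K_4M(u)T(u)$ is strictly larger on the grid than in the plane:
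$$
K_4(\mathcal G)\ge\frac{443}{2268}>0.195>0.184>\frac1{\pi\sqrt3}\ge K_4(\mathbb R^2).
$$
Theorem 2.5 of [7] (arXiv version) includes, as its endpoint case $d=2$, $q=4$, the assertion that these two constants are equal. The function $\varphi$ shows that this case of the assertion does not hold. The same function satisfies the hypothesis of the attainment criterion [7, Proposition 2.6], whose conclusion agrees with Theorem B.
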